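# Exact Multi-Stream Outage Probability for MIMO Interference Channels with Imperfect Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the outage probability of a user with $d$ streams is studied for multiple-input multiple-output (MIMO) interference channels with Gaussian channel state information (CSI) error. Park, Sung, Kim and Poor obtained a series for one stream behind a fixed receive filter. First, a series is derived for the joint distribution of the whole $d\times d$ signal-to-interference-plus-noise ratio (SINR) matrix, with an explicit geometric truncation bound. It covers joint decoding, linear and successive minimum mean square error (MMSE) receivers, and the joint outage of streams behind fixed filters. The channel estimates are arbitrary, and no Kronecker structure is required. Second, it is shown that when $d$ and the Kronecker rank $g$ of the interference covariance are fixed, the cost is polynomial in the numbers of antennas, interferers and digits, and in an explicit magnitude parameter. The model of Park et al. has $g=1$. If either $d$ or $g$ is unbounded, the evaluation is #P-hard.

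## I. Introduction

Transmitters in a MIMO interference channel choose their beams and rates from imperfect estimates, so the chosen rate is sometimes not supported. Park, Sung, Kim and Poor [1] computed the probability of this event under Gaussian CSI error with Kronecker correlation. Their main result [1, Theorem 1] is an infinite series for a single stream whose receive filter is fixed in advance. In that setting, outage is the tail event of one scalar Gaussian quadratic form.

A multi-stream user raises questions that this result does not answer. Its streams fail in a dependent way, its receiver may adapt to the realized channel, and an optimal receiver decodes the streams jointly. All of these questions concern a matrix quadratic form whose kernel is itself random,
$$\Gamma=Y^H(B+ZZ^H)^{-1}Y .$$
The probability in [1, Theorem 1] is the case in which $Y$ has one column and $Z$ is absent.

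In this paper, we determine the distribution of $\Gamma$ for any number of columns and arbitrary means. We first reduce the average over $Z$ to a finite contraction in $O(gd^2)$ auxiliary variables. This gives the Taylor coefficients of the density of $\Gamma$. The Taylor series can diverge, but we prove that explicit binomial weights make it converge geometrically on any prescribed bounded region. We then bound the cost of the series and show that neither $d$ nor $g$ can be left unbounded in a polynomial-time evaluation, unless all #P functions are computable in polynomial time.

### A. Related work

Series for a scalar Gaussian quadratic form go back to Kotz et al. [2] and Raphaeli [3]; a recent one is given in [4]. The survey [5] describes this case as mature and reports that general-purpose methods for several dependent forms are lacking.

For one stream and an adaptive receiver, exact results are available for Rayleigh fading [6], for Rician fading of either the desired user or the interferers [7], and for zero-forcing with a rank-one mean [8]. The case in which both are Rician is approximated in [9].

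For joint decoding without interference, the moment generating function of the rate is known for correlated zero-mean channels and for uncorrelated channels with a mean [10]. With interference, there are exact ergodic rates under Rayleigh fading [11] and large-system approximations [12], [13]. The combination of mean and correlation is a recognized obstacle even for Wishart matrices, where tractable formulas such as those in [14] assume a rank-one mean. We know of no earlier exact joint distribution, or polynomial-time evaluation, that allows several streams, unrestricted means, correlation and random interference together.

Several of our tools are classical. The decoupling in Lemma 1 is the supersymmetric Hubbard–Stratonovich transformation [15], which was applied to zero-mean Wishart ensembles in [16], [17]. We use it only as an identity of formal power series. The weights are those of Euler summation [18]. Obtaining polynomial time from polynomials in boundedly many variables follows Barvinok's treatment of low-rank permanents [19].

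### B. Notation and organization

We write $\iota=\sqrt{-1}$, and $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. Partitions $\lambda$ have at most $d$ parts. The Schur polynomial in the eigenvalues of $S$ is $s_\lambda(S)$, the product of the hook lengths is $\mathrm{hk}(\lambda)$, and
$$(r)_\lambda=\prod_{i=1}^d\prod_{j=1}^{\lambda_i}(r-i+j).$$
The Vandermonde product is denoted by $\Delta$.

Section II formulates the problem. Section III derives the outage probability, and Section IV analyzes the cost of computing it. Section V gives an example, and Section VI concludes.

## II. System Model and Problem Formulation

Receiver $k$ of a $K$-user channel observes
$$y_k=\sum_{i=1}^K H_{ki}V_is_i+n_k,\qquad H_{ki}=\hat H_{ki}+E_{ki},$$
where $s_i\sim\mathcal{CN}(0,I)$ and $n_k\sim\mathcal{CN}(0,\sigma^2I)$. The beams $V_i$ depend only on the estimates $\hat H_{ki}$. User $k$ has $d$ streams, and the other users may have any number. The errors $E_{ki}$ are independent, zero-mean and circularly-symmetric Gaussian. In [1] they share the covariance $\sigma_h^2\Sigma_t^T\otimes\Sigma_r$. Here each link may have its own covariance.

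We study
$$\Gamma=Y^HA^{-1}Y,\qquad A=B+ZZ^H, \tag{1}$$
where $B\succ0$ is deterministic, $Y$ is $r\times d$ with $r\ge d$, and $Z$ is $r\times n$. The matrices $Y$ and $Z$ are independent, with
$$\mathrm{vec}\,Y\sim\mathcal{CN}(m,\Sigma),\quad \Sigma\succ0,\qquad \mathrm{vec}\,Z\sim\mathcal{CN}\Big(\mathrm{vec}\,M,\ \sum_{\ell=1}^gT_\ell^T\otimes C_\ell\Big). \tag{2}$$
The individual factors $T_\ell$ and $C_\ell$ need not be positive, so every covariance of $Z$ has this form with $g\le r^2$. We put
$$\kappa=\|\Sigma^{-1}\|,\qquad \nu=\|\mathrm{Cov}(\mathrm{vec}\,Z)\|,\qquad \mu^2=m^H\Sigma^{-1}m .$$
Two kinds of receiver lead to (1).

*Fixed filters.* Let $U_k=[u_1,\dots,u_d]$ be designed from the estimates, as in [1], and let $V_k=[v_1,\dots,v_d]$. Form $Y^H$ from $U_k^H[H_{k1}V_1,\dots,H_{kK}V_K]$ by subtracting the $d$ known gains $u_a^H\hat H_{kk}v_a$ from the corresponding entries. Take $n=0$ and $B=I$. By [1, (6)], stream $a$ with target rate $R_k^{(a)}$ is in outage exactly when
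$$\Gamma(a,a)\ge\tau_a:=\frac{|u_a^H\hat H_{kk}v_a|^2}{2^{R_k^{(a)}}-1}-\sigma^2 . \tag{3}$$
In the model of [1], $\Sigma\succ0$ whenever the correlation matrices are nonsingular and the beams at each node are linearly independent.

*Adaptive receivers.* Suppose that the receiver learns its effective channel and its interference covariance, while the transmitters still know only the estimates. Take $Y=H_{kk}V_k$, $Z=[H_{ki}V_i]_{i\ne k}$ and $B=\sigma^2I$. Joint decoding, with the other users treated as noise, supports the rate $\log_2\det(I+\Gamma)$. The linear MMSE receiver has SINRs $1/[(I+\Gamma)^{-1}](a,a)-1$, and the successive MMSE rates are logarithms of ratios of principal minors of $I+\Gamma$.

The model of [1] has $g=1$ for every $K$. If each link has its own Kronecker covariance, then $g$ can be taken as the number of distinct receive correlation matrices among the interferers.

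## III. The Computation of the Outage Probability

In this section, we construct a generating function and derive from it the distribution of $\Gamma$. We then specialize the result to the receivers of Section II.

### A. The generating function

For $a\in\{1,\dots,2d\}$, let $|a|=0$ if $a\le d$ and $|a|=1$ otherwise. For each $\ell\le g$, let $P_\ell$ and $Q_\ell$ be $2d\times2d$ matrices of indeterminates. The entries in positions $(a,b)$ with $|a|\ne|b|$ anticommute with one another. All other entries commute with everything. Define a linear functional by
$$\Big\langle\prod_{\ell,a,b}\big(P_\ell(a,b)\,Q_\ell(b,a)\big)^{k_{\ell ab}}\Big\rangle=\prod_{\ell,a,b}k_{\ell ab}!\,(-1)^{(|b|+1)k_{\ell ab}}, \tag{4}$$
where $k_{\ell ab}\le1$ for anticommuting pairs. It vanishes on monomials that cannot be rearranged into this form.

For a matrix $\mathcal G$ partitioned according to $|a|$, let
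$$\mathrm{sdet}\,\mathcal G=\det(\mathcal G_{00}-\mathcal G_{01}\mathcal G_{11}^{-1}\mathcal G_{10})/\det\mathcal G_{11}.$$
Let $X$ be a $d\times d$ matrix of commuting variables. Put $\hat X=\mathrm{diag}(X,I_d)$, $\hat\Sigma=\mathrm{diag}(\Sigma,0)$ and $\hat m=(m^T,0)^T$. Define
$$\mathcal D=I+\sum_\ell \hat XQ_\ell\otimes T_\ell,\qquad
\mathcal N=\hat\Sigma+\hat X\otimes B+\sum_\ell P_\ell\otimes C_\ell+(I\otimes M)\mathcal D^{-1}(\hat X\otimes M^H),$$
$$\Phi(X)=\Big\langle\frac{\exp(-\hat m^H\mathcal N^{-1}\hat m)}{\mathrm{sdet}\,\mathcal D\ \mathrm{sdet}\,\mathcal N}\Big\rangle . \tag{5}$$
The constant terms of $\mathcal D$ and $\mathcal N$ are $I$ and $\mathrm{diag}(\Sigma,\,I\otimes(B+MM^H))$. Both are invertible, so the bracket contains a well-defined formal power series.

**Lemma 1.** *Inside the bracket in (5), the terms of degree $j$ in $X$ have degree at most $j+nd$ in the $Q_\ell$. Hence each coefficient of $\Phi$ is a finite sum. Moreover,*
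$$\Phi(X)=\mathbb E\Big[\det(A)^d\,\frac{\exp\big(-m^H(\Sigma+X\otimes A)^{-1}m\big)}{\det(\Sigma+X\otimes A)}\Big], \tag{6}$$
*where the right side is expanded in $X$ before the expectation is taken.*

The proof is given in Appendix A. Note that the number of variables in (5) does not depend on $r$ or $n$.

### B. Closed-form expressions for the outage probability

Let $\partial$ be the matrix with entries $\partial/\partial X(a,b)$. Define the homogeneous polynomials
$$h_j(\Gamma)=\sum_{|\lambda|=j}\frac{s_\lambda(\Gamma\partial)\,\Phi(X)\big|_{X=0}}{\mathrm{hk}(\lambda)\,(r)_\lambda}. \tag{7}$$
Let $\omega$ be the image of the measure $\pi^{-rd}dW$ on $\mathbb C^{r\times d}$ under $W\mapsto W^HW$. Explicitly,
$$d\omega(\Gamma)=\frac{\det(\Gamma)^{r-d}\,d\Gamma}{\pi^{d(d-1)/2}\prod_{i=1}^d(r-i)!},\qquad \omega\{\mathrm{tr}\,\Gamma\le\rho\}=\frac{\rho^{rd}}{(rd)!}.$$

**Theorem 1.** *Assume (1) and (2). Let $\rho>0$ and $0<x\le(2+16\kappa\nu\rho)^{-1}$, and put*
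$$w_{j,L}=\sum_{i=j+1}^L\binom Li x^i(1-x)^{L-i}.$$
*For every Borel set $\mathcal O\subset\{\Gamma\succeq0:\mathrm{tr}\,\Gamma\le\rho\}$,*
$$\Pr\{\Gamma\in\mathcal O\}=\lim_{L\to\infty}\sum_{j<L}w_{j,L}\int_{\mathcal O}h_j\,d\omega . \tag{8}$$
*The error of the $L$-th sum is at most $c_0(1+x/2)^{-L}$, where*
$$c_0=5\cdot2^{rn}x^{-rd-1}\exp\Big(\frac{3\mu^2}{x}+4x\kappa\rho\big(\|B\|+2\|M\|^2\big)\Big). \tag{9}$$

*Proof.* We proceed in four steps.

*Step 1: the density.* Let $p$ be the density of $Y$. Given $Z$, the matrix $W=A^{-1/2}Y$ has density $\det(A)^dp(A^{1/2}W)$, and $\Gamma=W^HW$. Let $\Theta$ be an independent Haar unitary matrix of size $r$. The density of $\Gamma$ with respect to $\omega$ is then
$$h(W^HW)=\pi^{rd}\,\mathbb E\big[\det(A)^d\,p(A^{1/2}\Theta W)\big].$$

Fix $W$ with $\|W\|_F^2\le\rho$, and write $\Gamma=W^HW$. Put $y=\mathrm{vec}(A^{1/2}\Theta W)$, $\alpha^2=y^H\Sigma^{-1}y$ and $\beta=\mathrm{Re}\,m^H\Sigma^{-1}y$. Then $\alpha^2\le\kappa\rho\|A\|$ and $|\beta|\le\alpha\mu$. Since $\Theta$ and $-\Theta$ have the same distribution, for $t>0$ we have
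$$f(t):=h(t\Gamma)=\frac1{\det\Sigma}\,\mathbb E\big[\det(A)^d\,e^{-t\alpha^2-\mu^2}\cosh(2\beta\sqrt t)\big]. \tag{10}$$

*Step 2: analytic continuation.* The integrand in (10) is entire in $t$. For $\mathrm{Re}\,t\ge-x$,
$$\big|e^{-t\alpha^2-\mu^2}\cosh(2\beta\sqrt t)\big|\le e^{x\alpha^2+2\alpha\mu\sqrt{|t|}}\le e^{2x\kappa\rho\|A\|+\mu^2|t|/x}.$$
We also have
$$\frac{\rho^{rd}}{(rd)!}\,\frac{\det(A)^d}{\det\Sigma}\le\frac{(\kappa\rho\|A\|)^{rd}}{(rd)!}\le x^{-rd}e^{2x\kappa\rho\|A\|}.$$
Furthermore, $\|A\|\le\|B\|+2\|M\|^2+2\|Z-M\|_F^2$. Since $8x\kappa\rho\nu\le1/2$,
$$\mathbb E\exp\big(8x\kappa\rho\|Z-M\|_F^2\big)\le2^{rn}.$$
Thus, by dominated convergence, $f$ is analytic for $\mathrm{Re}\,t>-x$, and
$$\frac{\rho^{rd}}{(rd)!}\,|f(t)|\le\frac{xc_0}5\qquad(\mathrm{Re}\,t>-x,\ |t|\le3). \tag{11}$$

*Step 3: the Taylor coefficients.* By (10), the coefficient of $t^j$ in $f$ is a homogeneous polynomial of degree $2j$ in $(W,\overline W)$. It is invariant under left multiplication of $W$ by unitary matrices. By the first fundamental theorem of invariant theory, it is a homogeneous polynomial $\tilde h_j(W^HW)$ of degree $j$. We show that $\tilde h_j=h_j$.

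Let $X\succ0$, and let $W$ now be random with $\mathrm{vec}\,W\sim\mathcal{CN}(0,X\otimes I_r)$. For fixed $A$, Gaussian convolution gives
$$\pi^{rd}\,\mathbb E_W\,p(\sqrt tA^{1/2}W)=\frac{\exp\big(-m^H(\Sigma+tX\otimes A)^{-1}m\big)}{\det(\Sigma+tX\otimes A)}.$$
Compare the coefficients of $t^j$, multiply by $\det(A)^d$, and average over $Z$. By Lemma 1, $\mathbb E\,\tilde h_j(W^HW)=\Phi_j(X)$, the part of $\Phi$ of degree $j$.

On the other hand, for every $d\times d$ matrix $S$, the identities
$$\mathbb E\,s_\lambda(W^HWS)=(r)_\lambda\,s_\lambda(X^TS),\qquad \sum_{|\lambda|=j}\frac{s_\lambda(S)}{\mathrm{hk}(\lambda)}=\frac{(\mathrm{tr}\,S)^j}{j!}$$
hold; see [20, Lemma XI.2.3] and [21, Ch. I]. Applying them to (7) and using Taylor's formula gives $\mathbb E\,h_j(W^HW)=\Phi_j(X)$. The Laplace transform of $(h_j-\tilde h_j)\,d\omega$ therefore vanishes on the positive definite cone. Since $r\ge d$, the measure $\omega$ has a positive density there, and so $\tilde h_j=h_j$.

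*Step 4: summation.* Put
$$t(z)=\frac{xz}{1-(1-x)z},\qquad F(z)=\frac{x\,f(t(z))}{1-(1-x)z},\qquad z_0=1+\frac x2 .$$
For $|z|\le z_0$ we have $|1-(1-x)z|\ge x/2$, so $|t(z)|\le5/2$ and $|F(z)|\le2|f(t(z))|$. The image of this disc is a disc centered on the real axis. Its leftmost point is $t(-z_0)$, which exceeds $-x$ because $xz_0<1$. Hence $F$ is analytic on $|z|\le z_0$, and (11) applies there.

We have $F(1)=h(\Gamma)$. The coefficient of $z^k$ in $F$ is
$$F_k=\sum_{j\le k}\binom kjx^{j+1}(1-x)^{k-j}h_j(\Gamma).$$
The factor multiplying $h_j$ is the probability that the $(j+1)$-th success of a Bernoulli$(x)$ sequence occurs at trial $k+1$. Therefore $\sum_{k<L}F_k=\sum_{j<L}w_{j,L}h_j(\Gamma)$. Cauchy's estimate and (11) give
$$\frac{\rho^{rd}}{(rd)!}\Big|h(\Gamma)-\sum_{j<L}w_{j,L}h_j(\Gamma)\Big|\le\frac{2xc_0}5\sum_{k\ge L}z_0^{-k}\le c_0z_0^{-L}.$$
Integrating over $\mathcal O$ with respect to $\omega$ completes the proof. ∎

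The bound (9) is uniform over $\mathcal O$ and involves no gaps between eigenvalues. We next evaluate the integrals in (8) for joint decoding.

**Corollary 1.** *Let $\rho=2^{R_k}-1$. Then*
$$\Pr\{\log_2\det(I+\Gamma)\le R_k\}=\lim_{L\to\infty}\sum_{|\lambda|<L}w_{|\lambda|,L}\,\frac{s_\lambda(\partial)\Phi(X)|_{X=0}}{(d)_\lambda(r)_\lambda}\;\omega_\lambda, \tag{12}$$
*with the error bound of Theorem 1, where*
$$\omega_\lambda=\frac1{\prod_{i=1}^di!\,(r-i)!}\int_{\gamma_i\ge0,\ \prod(1+\gamma_i)\le2^{R_k}}s_\lambda(\gamma)\,\Delta(\gamma)^2\prod_i\gamma_i^{r-d}\,d\gamma .$$
*Each $\omega_\lambda$ is a polynomial in $2^{R_k}$ and $R_k\ln2$ with rational coefficients.*

*Proof.* Since $\det(I+\Gamma)\ge1+\mathrm{tr}\,\Gamma$, the outage region lies in $\{\mathrm{tr}\,\Gamma\le\rho\}$. It is invariant under unitary conjugation. Averaging $s_\lambda(\Gamma S)$ over conjugations of $\Gamma$ gives $s_\lambda(\Gamma)s_\lambda(S)/s_\lambda(I)$, and $s_\lambda(I)=(d)_\lambda/\mathrm{hk}(\lambda)$. Passing to eigenvalues yields (12).

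Now substitute $1+\gamma_i=e^{u_i}$. The integral becomes a rational combination of terms
$$\int_{u_i\ge0,\ \sum u_i\le R_k\ln2}e^{\sum k_iu_i}\,du=\sum\mathrm{Res}\ \frac{2^{R_kz}}{z\prod_i(z-k_i)}$$
with positive integers $k_i$. This equality follows by taking the Laplace transform in $R_k\ln2$. ∎

The next corollary treats the receiver of [1].

**Corollary 2.** *For fixed filters with all $\tau_a>0$, let $c_{\mathbf k}$ be the coefficient of $\prod_a\xi_a^{k_a}$ in*
$$\frac{\exp\big(-m^H(\Sigma+\mathrm{diag}(\xi)\otimes I)^{-1}m\big)}{\det(\Sigma+\mathrm{diag}(\xi)\otimes I)}.$$
*The probability that at least one of the $d$ streams is in outage equals*
$$1-\lim_{L\to\infty}\sum_{|\mathbf k|<L}w_{|\mathbf k|,L}\,c_{\mathbf k}\prod_{a=1}^d\frac{\tau_a^{r+k_a}}{(r+k_a)!}. \tag{13}$$
*The error bound of Theorem 1 holds with $n=0$, $x=1/2$ and $\rho=\sum_a\tau_a$.*

*Proof.* Apply Theorem 1 to $\mathcal O=\{\Gamma(a,a)<\tau_a\text{ for all }a\}$. Average $h_j(W^HW)$ over independent rotations of the columns $W_a$ of $W$. The result has the form $\sum_{|\mathbf k|=j}b_{\mathbf k}\prod_a\|W_a\|^{2k_a}$. Step 3 with $X=\mathrm{diag}(\xi)$ gives
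$$c_{\mathbf k}=b_{\mathbf k}\prod_a\frac{(r+k_a-1)!}{(r-1)!}.$$
Integrating over the balls $\|W_a\|^2<\tau_a$ gives (13). ∎

With a single column, (13) is the probability computed in [1, Theorem 1], and its unweighted terms are those of the power series in [2].

Outage regions such as those of the linear and successive MMSE receivers may be unbounded. They are covered by the following corollary.

**Corollary 3.** *For any Borel set $\mathcal O$, the $L$-th sum in (8) for $\mathcal O\cap\{\mathrm{tr}\,\Gamma\le\rho\}$ differs from $\Pr\{\Gamma\in\mathcal O\}$ by at most*
$$c_0(1+x/2)^{-L}+2^{rd}\exp\Big(\mu^2-\frac{\rho}{2\|\Sigma\|\,\|B^{-1}\|}\Big).$$

*Proof.* We have $\mathrm{tr}\,\Gamma\le\|B^{-1}\|\|Y\|_F^2$ and $\mathbb E\exp\big(\|Y\|_F^2/(2\|\Sigma\|)\big)\le2^{rd}e^{\mu^2}$. The Chernoff bound gives the second term. ∎

## IV. Computational Complexity

In this section, the data $B,m,\Sigma,M,T_\ell,C_\ell$ have rational real and imaginary parts, the threshold $2^{R_k}$ (or each $\tau_a$) is rational, and $N$ is the input length. With $\rho$ as in Corollary 1 or 2, put
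$$\Xi=\mu^2+\kappa\rho\big(\nu+\|B\|+\|M\|^2\big).$$

**Theorem 2.** *The probabilities (12) and (13) can be computed deterministically to within $2^{-b}$ in time $(N+b+\Xi)^{O(gd^2)}$, where $g\ge1$.*

*Proof.* Using Frobenius norms to bound $\kappa$ and $\nu$, choose an admissible rational $x$ with $1/x$ polynomial in $N+\Xi$. Since $\ln(1+x/2)\ge x/3$, it suffices to take $L\ge3x^{-1}(\ln c_0+b+1)$. By (9), $L$ can be chosen polynomial in $N+b+\Xi$.

By Lemma 1 and (4), we may discard all monomials of degree at least $L$ in $X$, or of degree greater than $L+nd$ in the $P_\ell$ or in the $Q_\ell$. The resulting algebra has dimension at most
$$2^{4gd^2}(L+nd+1)^{(4g+1)d^2}.$$
In this algebra, every element without a constant term is nilpotent. After the constant terms are factored out, the inverses, the exponential and the determinants in (5) are finite series; for the determinants we use $\det=\exp\mathrm{tr}\log$.

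Apart from the common factor $e^{-\mu^2}$, all coefficients have rational real and imaginary parts. Their bit lengths are polynomial, because they are sums of at most exponentially many products of polynomially many input entries, entries of $\Sigma^{-1}$ and $(B+MM^H)^{-1}$, and factorial factors.

The polynomials $s_\lambda$ follow from the Jacobi–Trudi formula, and the $\omega_\lambda$ from the residues in Corollary 1, within the same time bound. Finally, $e^{-\mu^2}$ and $\ln2^{R_k}$ are needed only to polynomially many bits. ∎

In particular, in the channel model of [1], the joint-decoding outage probability of a user with a fixed number of streams is computable in time polynomial in $N$, $b$ and $\Xi$. This holds for any numbers of users and antennas, and for channel estimates of any rank. The following complement shows that both restrictions in Theorem 2 are needed.

**Theorem 3.** *Computing (12) to within $2^{-b}$, with $b$ given in unary, is #P-hard under polynomial-time Turing reductions, even for $m=0$, $\Sigma=I$ and $\Xi\le1$, in each of these cases:*

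*(a) $d=1$ and $g$ is unbounded;*

*(b) $g=1$ and $d$ is unbounded.*

The proof is given in Appendix B.

## V. An Example

We check the signs in (4) and (5) on a case with a known answer. Let $d=r=n=1$, $B=\sigma^2$, $Y\sim\mathcal{CN}(0,1)$ and $Z\sim\mathcal{CN}(0,t)$. To first order in $X$,
$$\frac1{\mathrm{sdet}\,\mathcal D}=(1+tQ_{22})(1-XtQ_{11})+Xt^2Q_{12}Q_{21},$$
$$\frac1{\mathrm{sdet}\,\mathcal N}=\frac{\sigma^2+P_{22}}{1+X\sigma^2+P_{11}}+\frac{P_{12}P_{21}}{(1+X\sigma^2+P_{11})^2}.$$
The commuting variables contribute $(\sigma^2+t)-X(\sigma^2+t)^2$ to $\Phi$, and the anticommuting ones contribute $-Xt^2$. The first two unweighted terms of (8) for $\mathcal O=[0,\gamma]$ are thus
$$(\sigma^2+t)\gamma-\tfrac12(\sigma^4+2\sigma^2t+2t^2)\gamma^2 .$$
They agree with the expansion of the exact value $1-e^{-\sigma^2\gamma}/(1+t\gamma)$. The pole at $\gamma=-1/t$ shows that the unweighted series diverges for $\gamma>1/t$, so the weights in Theorem 1 cannot be omitted.

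## VI. Conclusion

We have extended the single-stream, fixed-filter outage formula of [1] to the joint distribution of the SINR matrix, and hence to joint decoding and to MMSE receivers. The series has an explicit error bound. Its cost is polynomial for fixed $d$ and $g$, and the problem is #P-hard when either parameter is unbounded.

Three limitations remain. The covariance of $Y$ must be nonsingular. The cost is polynomial in $\Xi$ rather than in $\log\Xi$. Finally, the exponent grows like $gd^2$, and we have not tested the series numerically.

## Appendix A: Proof of Lemma 1

For $1\le a\le2d$, let $\phi_a,\bar\phi_a$ have length $r$ and let $\psi_a,\bar\psi_a$ have length $n$. For $a\le d$ they are complex vectors, and the bar denotes the Hermitian transpose. For $a>d$ their entries are independent anticommuting variables. We use the Gaussian formula [15]
$$\int\exp(-\bar v\mathcal Gv+\iota\bar v\zeta+\iota\bar\zeta v)\,dv=\frac{\exp(-\bar\zeta\mathcal G^{-1}\zeta)}{\mathrm{sdet}\,\mathcal G}. \tag{14}$$
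Here $dv$ is Berezin integration in the anticommuting variables and Lebesgue measure divided by $\pi$ in each complex variable. The formula holds when the numerical part of $\mathcal G_{00}$ has positive definite Hermitian part and that of $\mathcal G_{11}$ is invertible.

For $X\succ0$, put
$$\mathcal S(Z)=\bar\phi(\hat\Sigma+\hat X\otimes B)\phi+\bar\psi(\hat X^{-1}\otimes I)\psi-\iota(\bar\phi\hat m+\hat m^H\phi)-\iota\sum_a(\bar\phi_aZ\psi_a+\bar\psi_aZ^H\phi_a).$$
Integrating over $\psi$ and then over $\phi$ by (14) shows that $\det(X)^{-n}\int e^{-\mathcal S(Z)}$ is the quantity inside the expectation in (6).

Under the normalized Gaussian weight, the commuting part of $\psi$ is $\mathcal{CN}(0,X\otimes I)$. A monomial with $k$ commuting factors from $\bar\psi$ therefore contributes only in degrees at least $k$ in $X$. The anticommuting factors are nilpotent. Hence, in each fixed degree in $X$, the interchanges below involve only finite sums of Gaussian integrals of polynomials.

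By (2), the entries of $E=Z-M$ satisfy $\mathbb E[E(i,j)\overline{E(k,l)}]=\sum_\ell C_\ell(i,k)T_\ell(l,j)$. For individual entries we have $\bar\phi_a\psi_a\bar\psi_b\phi_b=(-1)^{|b|}\bar\phi_a\phi_b\bar\psi_b\psi_a$. It follows that
$$\mathbb E\,e^{-\mathcal S(Z)}=e^{-\mathcal S(M)}\exp\Big(-\sum_{\ell,a,b}(-1)^{|b|}(\bar\phi_aC_\ell\phi_b)(\bar\psi_bT_\ell\psi_a)\Big). \tag{15}$$

Fix $(\ell,a,b)$, and put $u=\bar\phi_aP_\ell(a,b)C_\ell\phi_b$ and $v=\bar\psi_bQ_\ell(b,a)T_\ell\psi_a$. Both are even elements. In each of the four parity cases,
$$uv=P_\ell(a,b)Q_\ell(b,a)\,(\bar\phi_aC_\ell\phi_b)(\bar\psi_bT_\ell\psi_a).$$
By (4), $\langle e^{-u-v}\rangle=\sum_k\langle(uv)^k\rangle/(k!)^2$ is exactly the factor of (15) indexed by $(\ell,a,b)$. Different triples involve different indeterminates, so
$$\mathbb E\,e^{-\mathcal S(Z)}=\Big\langle\exp\Big(-\mathcal S(M)-\sum_\ell\bar\phi(P_\ell\otimes C_\ell)\phi-\sum_\ell\bar\psi(Q_\ell\otimes T_\ell)\psi\Big)\Big\rangle .$$

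The exponent is now quadratic. For small $X$ and small values of the commuting entries of $P_\ell$ and $Q_\ell$, formula (14) applies, and Taylor coefficients can be taken under the integral sign. The normalized $\psi$-integral is
$$(\mathrm{sdet}\,\mathcal D)^{-1}\exp\big(-\bar\phi(I\otimes M)\mathcal D^{-1}(\hat X\otimes M^H)\phi\big).$$
The $\phi$-integral then gives $\exp(-\hat m^H\mathcal N^{-1}\hat m)/\mathrm{sdet}\,\mathcal N$. This proves (6).

Finally, each entry of a $Q_\ell$ is accompanied by one factor from $\bar\psi$. In degree $j$ in $X$, at most $j$ such factors are commuting and at most $nd$ are anticommuting. This proves the degree bound. ∎

## Appendix B: Proof of Theorem 3

Let $m=0$ and $\Sigma=I$. The outage region contains $\{\mathrm{tr}\,\Gamma\le\ln(1+\rho)\}$ and is contained in $\{\mathrm{tr}\,\Gamma\le\rho\}$. On this region, (10) gives
$$\Phi(0)-\rho\,\mathbb E[\mathrm{tr}(A)\det(A)^d]\le h\le\Phi(0)=\mathbb E\det(A)^d .$$
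These Gaussian moments are at most $2^{\mathrm{poly}(N)}$. An oracle call with exponentially small $\rho$ therefore yields $\mathbb E\det(A)^d$ to any polynomial number of bits, and it has $\Xi\le1$.

Below we use a bounded number of nested interpolations, each of polynomial degree and with nodes of polynomial bit length. They magnify errors by at most $2^{\mathrm{poly}}$. The final quantity is an integer, so it is recovered exactly.

*(a)* Let $Z$ be square, with independent zero-mean entries whose variances form a given $0$–$1$ matrix. The polynomial $y\mapsto\mathbb E\det(yI+ZZ^H)$ is determined by its values at $y=1,\dots,r+1$. Its value at zero is $\mathbb E|\det Z|^2$, which is the permanent of that matrix. Computing the permanent is #P-hard [22].

*(b)* Take $r=n$, $C_1=I$ and $T_1=S^{-1}$. At $X=0$, only the lower right block of $Q_1$ occurs in (5), so only the lower right block of $P_1$ matters. On these blocks, (4) is the expectation for $P_1=G$ and $Q_1=G^H$, where $G$ is $d\times d$ with independent $\mathcal{CN}(0,1)$ entries. The block determinant formula gives
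$$\det(S)^d\,\mathbb E\det(A)^d=\Psi(J):=\mathbb E\det(J\otimes I_d+\mathcal H),$$
$$J=\begin{bmatrix}B&-M\\SM^H&S\end{bmatrix},\qquad \mathcal H=\mathrm{diag}(I\otimes G,\ I\otimes G^H).$$

This is a polynomial in the real parameter vector $\theta$ of $(B,S,M)$, and the oracle evaluates it near $\theta_0=(I,I,0)$. Interpolating on $\theta_0+y(\theta_1-\theta_0)+y'\theta_2$ from small real $y,y'$ gives its value at any complex point $\theta_1+\iota\theta_2$. For complex parameters, $B$, $S$, $M$ and $M^H$ become four unrelated complex matrices. We thus obtain $\Psi(J)$ whenever the lower right block of $J$ is invertible. Interpolating along $J+yI$ gives it for every $J$.

Next, $\mathbb E\det(I+(J\otimes I)\mathcal H)=\det(J)^d\Psi(J^{-1})$, and another interpolation extends the left side to singular $J$. If both block rows of $J$ equal $[J_1,J_2]$, this quantity is $\mathbb E\det(I+J_1\otimes G+J_2\otimes G^H)$. Factoring out $J_0+yI$ and interpolating once more, we can compute
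$$\mathbb E\det(J_0\otimes I+J_1\otimes G+J_2\otimes G^H)$$
for any $J_0,J_1,J_2$. We pad these matrices if necessary so that $r\ge d$.

By the standard linearization, we can therefore compute $\mathbb E\det q(G,G^H)$ for any noncommutative polynomial $q$ given by a formula of polynomial size. Indeed, $q$ is a corner entry of $(I-\mathcal U)^{-1}$ for a strictly upper triangular matrix $\mathcal U$ of polynomial size with affine entries. Bordering $I-\mathcal U$ gives a pencil with determinant $\det q$.

Write $G=G_1+\iota G_2$, where $G_1$ and $G_2$ are independent Hermitian matrices with densities proportional to $e^{-\mathrm{tr}\,G_i^2}$. Let $(a_{ij})$ be the adjacency matrix of a graph on an even number $d$ of vertices. Let $l_1,\dots,l_d$ be the Lagrange polynomials for the nodes $1,\dots,d$. By solving a rational Hankel system, find a polynomial $v$ of degree at most $4d$ such that
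$$\pi^{-1/2}\int v(t)f(t)e^{-t^2}dt=\sum_{i=1}^df(i)\qquad\text{whenever }\deg f\le4d .$$
Put
$$q=v(G_1)\,q_0,\qquad q_0=\sum_{i,j}a_{ij}\,l_i(G_1)\,G_2\,l_j(G_1).$$

Given $G_1$, the mean of $\det q_0$ is a symmetric polynomial $\varphi(t_1,\dots,t_d)$ in the eigenvalues of $G_1$, of degree at most $2d-2$ in each. These eigenvalues have density $c\,\Delta(t)^2\prod_i\pi^{-1/2}e^{-t_i^2}$, with $c=2^{d(d-1)/2}/\prod_{i=1}^di!$. Applying the defining property of $v$ in each variable gives
$$\mathbb E\det q=c\,d!\,\Delta(1,\dots,d)^2\,\varphi(1,\dots,d).$$

Finally, $\varphi(1,\dots,d)=\mathbb E\det[a_{ij}G_2(i,j)]$. Only fixed-point-free involutions contribute to this expectation. It therefore equals $(-1/2)^{d/2}$ times the number of perfect matchings of the graph, and counting these is #P-hard [22]. ∎
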